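\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\tp{\operatorname{tp}}
\def\Av{\operatorname{Av}}

\title{Sequential Approximations by Counting Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon proved that, in a countable NIP theory, a Keisler measure which is finitely satisfiable over a countable model is the limit of a sequence of average measures from that model. We give a short proof which uses only Tychonoff's theorem and the Sauer--Shelah lemma. It comes down to the inequality $(1+\delta)^n\leq (n+1)^d$, which forces a certain discrepancy $\delta$ to vanish. The same proof gives the local form of the theorem. We also include a brief proof of the companion result for generically stable types.
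\end{abstract}

\maketitle

\section{Introduction}

In a compact space, a sequence with a single cluster point has no choice but to converge. So, to reach a point by a sequence, it is enough to find countably many tests which single that point out, and then to pass more and more of them. Let $T$ be a complete theory with monster model $\mathcal{U}$, and let $M\prec\mathcal{U}$ be small. Simon \cite[Lemma 2.8]{Invariant} showed that when $T$ is countable and NIP and $M$ is countable, each global type finitely satisfiable over $M$ is the limit of a sequence of types realized in $M$. Gannon \cite{Gannon} obtained two further results of this kind.

\begin{enumerate}[(T$1$)]
\item If $T$ is countable and $p\in S_x(\mathcal{U})$ is generically stable over $M$, then $\tp(a_k/\mathcal{U})\to p$ for some sequence $(a_k)$ in $M^x$.
\item If $T$ is countable and NIP, $M$ is countable, and $\mu\in\mathfrak{M}_x(\mathcal{U})$ is finitely satisfiable over $M$, then some sequence $(\overline{a}_k)$ in $(M^x)^{<\omega}$ satisfies
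\begin{equation*}
\lim_{k\to\infty}\Av(\overline{a}_k)(\theta(x))=\mu(\theta(x))\quad\text{for all }\theta(x)\in\mathcal{L}_x(\mathcal{U}).
\end{equation*}
\end{enumerate}

The main theorem of \cite{Gannon} is (T2), and our purpose is to give an elementary proof of it. We know of two earlier proofs. Gannon's builds a sequence of smooth measures, extracts an eventually indiscernible sequence of tuples by Ramsey's theorem, and compares Morley products. It relies on results of Hrushovski, Pillay and Simon about indiscernible measures \cite[Lemma 2.10, Corollary 2.14]{HPS}, and through them on Ben Yaacov's theorem that randomization preserves NIP \cite{Ben}. Khanaki \cite[Section 5]{KhGC} shows that the global measures finitely satisfiable over $M$ form a Rosenthal compactum. His proof is short, but the sequence is then supplied by the deep theorem of Bourgain, Fremlin and Talagrand that the Baire-1 functions on a Polish space form an angelic space \cite[Theorem 3F]{BFT}.

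The proof below uses none of these tools. We first extend $\mu$ to a mean $m$ on \emph{all} bounded functions on $M^x$, so that integrals can be iterated with no question of measurability. For a formula $\varphi(x,y)$, we iterate $m$ to compute the probability that $\varphi$ realizes a given pattern of truth values on $n$ random points. The integrands which occur are our countably many tests. Suppose that another mean passes every test but differs from $m$ by $\delta$ on an instance of $\varphi$. At each of the $n$ steps we may then use whichever mean favors the required truth value, and so the expected number of patterns is at least $(1+\delta)^n$. Under NIP the number of patterns is polynomial in $n$. Hence $\delta=0$.

Several ideas here come from earlier work. The plan of converging first on countably many data is that of Simon and Gannon. Finishing with cluster points is an argument used for types by Khanaki and Tanovi\'c \cite[Theorem 2.11, Remark 2.12]{KhMorley}. Switching between two means imitates the alternation argument which shows that, under NIP, an invariant type is determined by its Morley sequence \cite[Proposition 2.36]{Guide}. The expected number of patterns is a basic quantity of Vapnik--Chervonenkis theory \cite{VC}, and formulas asserting that a pattern is realized are measured against product measures in \cite{HPSnote}. In spirit, our Lemma \ref{key} is a special case of the bisequentiality of separable Rosenthal compacta \cite{Pol}. What we believe to be new is its proof by summing over patterns, and the resulting proof of (T2).

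Section 2 collects the preliminaries. Section 3 proves (T1); it is included for completeness, and its method is known. Section 4, which is independent of Section 3, proves (T2). Section 5 records the local version.

\section{Preliminaries}

We follow the notation of \cite{Gannon}. Until Section 5, the language $\mathcal{L}$ is countable. The letters $x,y$ denote finite tuples of variables, and $\mathcal{L}_x(\mathcal{U})$ is the Boolean algebra of formulas in $x$ with parameters from $\mathcal{U}$. For $X\subseteq\mathcal{U}^x$ and $\theta\in\mathcal{L}_x(\mathcal{U})$, we write $\theta(X)$ for the set of points of $X$ satisfying $\theta$.

\subsection{Types}
Let $p\in S_x(\mathcal{U})$ be $M$-invariant. A \textbf{Morley sequence} in $p$ over $M$ is a sequence $(c_n)_{n\in\omega}$ with $c_n\models p|_{Mc_{<n}}$ for all $n$. By invariance, the type of $c_{<n}$ over $M$ depends only on $p$ and $n$. The type $p$ is \textbf{generically stable over $M$} if $\tp(c_n/\mathcal{U})\to p$ for every such sequence. This agrees with the definition of Pillay and Tanovi\'c by \cite[Proposition 3.2]{CoGan}. The next fact is needed only for (T1).

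\begin{fact}[{\cite[Proposition 1]{PiTa}}]\label{dfs}
A type which is generically stable over $M$ is definable over $M$ and finitely satisfiable over $M$.
\end{fact}

\subsection{Keisler measures and means}
The set of finitely additive probability measures on $\mathcal{L}_x(\mathcal{U})$ is denoted by $\mathfrak{M}_x(\mathcal{U})$. Such a measure $\mu$ is \textbf{finitely satisfiable over $M$} if $\theta(M^x)\neq\emptyset$ whenever $\mu(\theta)>0$.

\begin{definition}
A \textbf{mean} on a nonempty set $X$ is a linear functional $m$ on the bounded functions $X\to\mathbb{R}$ such that $\inf f\leq m(f)\leq\sup f$ for all $f$. For $C\subseteq X$ we put $m(C)=m(\mathbf{1}_C)$. A nonempty tuple $\overline{a}=(a_1,\dots,a_r)$ from $X$ gives the \textbf{average} $\Av(\overline{a})(f)=\frac1r\sum_{i}f(a_i)$.
\end{definition}

Means are monotone: $f\leq g$ implies $m(f)\leq m(g)$. With the topology of pointwise convergence, they form a closed subset of $\prod_f[\inf f,\sup f]$, and hence a compact space. When $X\subseteq\mathcal{U}^x$, the number $\Av(\overline{a})(\theta(X))$ is the value $\Av(\overline{a})(\theta(x))$ of the usual average Keisler measure. The following lemma is routine and does not use NIP.

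\begin{lemma}\label{lift}
Let $\mu\in\mathfrak{M}_x(\mathcal{U})$ be finitely satisfiable over $M$, and put $X=M^x$. There is a mean $m$ on $X$, in the closure of the averages, such that $m(\theta(X))=\mu(\theta)$ for all $\theta\in\mathcal{L}_x(\mathcal{U})$.
\end{lemma}

\begin{proof}
By compactness, it is enough to meet the requirement for $\theta$ in a given finite subalgebra of $\mathcal{L}_x(\mathcal{U})$. Let $\psi_1,\dots,\psi_r$ be its atoms of positive measure, and pick $a_i\in\psi_i(X)$. The mean $f\mapsto\sum_i\mu(\psi_i)f(a_i)$ agrees with $\mu$ on the subalgebra. Approximating its weights by rationals shows that it is a limit of averages.
\end{proof}

\subsection{NIP}
A family $\mathcal{C}$ of subsets of $X$ \textbf{shatters} $B\subseteq X$ if every subset of $B$ has the form $C\cap B$ with $C\in\mathcal{C}$. Its \textbf{VC-dimension} is the supremum of the sizes of the finite sets it shatters. A formula $\varphi(x,y)$ is \textbf{NIP} if $\{\varphi(\mathcal{U}^x,b):b\in\mathcal{U}^y\}$ has finite VC-dimension, and $T$ is NIP if all formulas are. We recall the Sauer--Shelah lemma \cite{Sauer,Shelah,VC}, together with Pajor's proof \cite{Pajor}.

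\begin{fact}\label{SS}
If $\mathcal{C}$ has VC-dimension at most $d$ and $|A|\leq n$, then
\begin{equation*}
|\{C\cap A:C\in\mathcal{C}\}|\leq(n+1)^d.
\end{equation*}
\end{fact}

\begin{proof}
There are at most $(n+1)^d$ subsets of $A$ of size at most $d$. So it suffices to show that any family $\mathcal{S}$ of subsets of $A$ shatters at least $|\mathcal{S}|$ sets. This is clear if $|\mathcal{S}|\leq1$. Otherwise, split $\mathcal{S}$ into two nonempty parts according to membership of some point $a$, and apply induction to each part. A set $B$ shattered by either part omits $a$ and is shattered by $\mathcal{S}$. If both parts shatter $B$, then $\mathcal{S}$ also shatters $B\cup\{a\}$.
\end{proof}

\section{Generically stable types}

For types, the formulas over a Morley sequence can serve as the tests. The following is a shortened form of the argument in \cite[Theorem 2.11, Remark 2.12]{KhMorley}.

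\begin{theorem}
Let $p\in S_x(\mathcal{U})$ be generically stable over $M$. Then there are $a_k\in M^x$ with $\tp(a_k/\mathcal{U})\to p$.
\end{theorem}

\begin{proof}
By Fact \ref{dfs}, $p$ is definable, hence invariant, over some countable $M_0\prec M$. Each Morley sequence in $p$ over $M_0$ is the image of one over $M$ under an automorphism fixing $M_0$ pointwise. This automorphism fixes $p$, so $p$ is generically stable over $M_0$. We may therefore assume that $M$ is countable.

Fix a Morley sequence $I=(c_n)_{n\in\omega}$ in $p$ over $M$, and enumerate $p|_{MI}$. By Fact \ref{dfs}, some $a_k\in M^x$ satisfies the first $k$ formulas in the list. Let $q$ be any cluster point of the sequence $(\tp(a_k/\mathcal{U}))$. By compactness, it is enough to show that $q=p$. Note that $q|_{MI}=p|_{MI}$, and that $q$ is $M$-invariant because it is finitely satisfiable over $M$.

Given $\varphi(x,b)\in q$, choose $e_n\models q|_{Mbe_{<n}}$ recursively. If $e_{<n}\equiv_M c_{<n}$, then $p$ and $q$ agree over $Me_{<n}$ by invariance, so $e_n\models p|_{Me_{<n}}$ and $e_{\leq n}\equiv_M c_{\leq n}$. Thus $(e_n)$ is a Morley sequence in $p$ over $M$. All its terms satisfy $\varphi(x,b)$, and so $\varphi(x,b)\in p$.
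\end{proof}

\section{Measures in NIP theories}

\subsection{Countably many tests}
The only substantial step involves no model theory.

\begin{lemma}\label{key}
Let $m$ be a mean on a countable set $X$, and let $\mathcal{C}$ be a family of subsets of $X$ of finite VC-dimension $d$. There is a countable set $\mathcal{F}$ of functions $X\to[0,1]$ such that every mean which agrees with $m$ on $\mathcal{F}$ also agrees with $m$ on $\mathcal{C}$.
\end{lemma}

\begin{proof}
Write $C^1=C$ and $C^0=X\setminus C$. Let $n\geq1$, let $\eta\in\{0,1\}^n$, and let $s=(a_1,\dots,a_k)\in X^k$ with $0\leq k\leq n$. Say that $s$ \emph{follows $\eta$ in $C$} if $a_i\in C^{\eta_i}$ for all $i\leq k$. We define $g_\eta(s)\in[0,1]$ by downward recursion on $k$.
\begin{itemize}
\item If $k=n$, then $g_\eta(s)=1$ when $s$ follows $\eta$ in some member of $\mathcal{C}$, and $g_\eta(s)=0$ otherwise.
\item If $k<n$, then $g_\eta(s)=m(f_{\eta,s})$, where $f_{\eta,s}(a)=g_\eta(a_1,\dots,a_k,a)$.
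\end{itemize}
Informally, $g_\eta(s)$ is the probability that $\mathcal{C}$ realizes the pattern $\eta$ once $s$ has been completed by $m$-random points. Let $\mathcal{F}$ consist of all the functions $f_{\eta,s}$, for all $n$. It is countable because $X$ is.

Suppose that a mean $m'$ agrees with $m$ on $\mathcal{F}$, and fix $C\in\mathcal{C}$ and $n\geq 1$. Name the two means $m_0$ and $m_1$ in such a way that $\delta:=m_1(C)-m_0(C)\geq0$. Put $w_j=m_j(C^j)$ for $j=0,1$, so that $w_0+w_1=1+\delta$.

\medskip
\noindent\textbf{Claim 1:} $\sum_{\eta\in\{0,1\}^n}g_\eta(s)\leq(n+1)^d$ for every $s$ of length $k\leq n$.

For $k=n$, the sum counts the traces of $\mathcal{C}$ on $\{a_1,\dots,a_n\}$, so this is Fact \ref{SS}. For $k<n$, the sum equals $m(\sum_\eta f_{\eta,s})$, and the bound follows by downward induction.

\medskip
\noindent\textbf{Claim 2:} If $s$ has length $k\leq n$ and follows $\eta\in\{0,1\}^n$ in $C$, then $g_\eta(s)\geq\prod_{k<i\leq n}w_{\eta_i}$.

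For $k=n$, both sides are $1$. Let $k<n$, assume the claim for $k+1$, and put $j=\eta_{k+1}$. Then
\begin{equation*}
g_\eta(s)\overset{(a)}{=}m_j(f_{\eta,s})\overset{(b)}{\geq}m_j(C^j)\prod_{k+1<i\leq n}w_{\eta_i}=\prod_{k<i\leq n}w_{\eta_i},
\end{equation*}
for the following reasons.
\begin{enumerate}[$(a)$]
\item Both $m_0$ and $m_1$ agree with $m$ on $f_{\eta,s}\in\mathcal{F}$.
\item For $a\in C^j$, the tuple $(a_1,\dots,a_k,a)$ follows $\eta$ in $C$, so $f_{\eta,s}(a)\geq\prod_{k+1<i\leq n}w_{\eta_i}$ by induction. Elsewhere $f_{\eta,s}\geq0$.
\end{enumerate}

\medskip
The empty tuple follows every $\eta$ in $C$. Applying both claims to it gives
\begin{equation*}
(1+\delta)^n=(w_0+w_1)^n=\sum_{\eta\in\{0,1\}^n}\prod_{i=1}^n w_{\eta_i}\leq\sum_{\eta\in\{0,1\}^n}g_\eta(\emptyset)\leq(n+1)^d.
\end{equation*}
Since $n$ was arbitrary, $\delta=0$. That is, $m'(C)=m(C)$.
\end{proof}

\subsection{The main theorem}

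\begin{theorem}[$T$ is countable and NIP]\label{main}
Let $\mu\in\mathfrak{M}_x(\mathcal{U})$ be finitely satisfiable over a countable model $M$. Then there are $\overline{a}_k\in(M^x)^{<\omega}$ such that $\Av(\overline{a}_k)(\theta(x))\to\mu(\theta(x))$ for every $\theta(x)\in\mathcal{L}_x(\mathcal{U})$.
\end{theorem}

\begin{proof}
Put $X=M^x$ and take $m$ as in Lemma \ref{lift}. For each $\mathcal{L}$-formula $\varphi(x,y)$, the family $\{\varphi(X,b):b\in\mathcal{U}^y\}$ has finite VC-dimension, so Lemma \ref{key} provides a countable set $\mathcal{F}_\varphi$. List the members of all the sets $\mathcal{F}_\varphi$ as $f_1,f_2,\dots$. As $m$ is in the closure of the averages, we can choose $\overline{a}_k\in X^{<\omega}$ with
\begin{equation*}
|\Av(\overline{a}_k)(f_i)-m(f_i)|<1/k\quad\text{for all }i\leq k.
\end{equation*}

Suppose that this sequence fails for $\theta(x)=\varphi(x,b)$, and put $C=\varphi(X,b)$. Since $m(C)=\mu(\theta)$, there is $\epsilon>0$ such that $|\Av(\overline{a}_k)(C)-m(C)|\geq\epsilon$ along a subsequence. Let $m'$ be a cluster point of this subsequence in the compact space of means. Then $m'(f_i)=m(f_i)$ for every $i$, while $|m'(C)-m(C)|\geq\epsilon$. This contradicts the choice of $\mathcal{F}_\varphi$.
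\end{proof}

\section{Local measures}

The argument treats each formula separately and never uses that $M$ is a model. It therefore proves the following statement, in which $T$ is any theory in a language of any size.

\begin{theorem}\label{local}
Let $X\subseteq\mathcal{U}^x$ be countable, let $\mathcal{B}$ be a subalgebra of $\mathcal{L}_x(\mathcal{U})$, and let $\mu$ be a finitely additive probability measure on $\mathcal{B}$ such that $\theta(X)\neq\emptyset$ whenever $\mu(\theta)>0$. Let $\Phi$ be a countable set of NIP formulas $\varphi(x,y)$ whose instances all lie in $\mathcal{B}$. Then there are $\overline{a}_k\in X^{<\omega}$ such that $\Av(\overline{a}_k)(\varphi(x,b))\to\mu(\varphi(x,b))$ for all $\varphi\in\Phi$ and all $b\in\mathcal{U}^y$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lift} applies to $X$ and $\mathcal{B}$ in place of $M^x$ and $\mathcal{L}_x(\mathcal{U})$. Now repeat the proof of Theorem \ref{main} with $\varphi$ ranging over $\Phi$.
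\end{proof}

For a single formula, this recovers the local theorem stated in \cite[Section 5.2]{Gannon}, where it is credited to Khanaki; see also \cite[Lemma 4.7]{GannNIP}. Both of the proofs mentioned there go through the theorem of Bourgain, Fremlin and Talagrand.

\end{document}
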